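# Dynamical Correlation Functions at a Cost Polynomial in the Number of Low-Lying Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correction vector method gives accurate spectra of quantum chains in practice, but it comes with no bound on the size of the basis or on the time needed to find it. We present a randomized renormalization algorithm with proven bounds on both. It builds one basis that represents the correction vectors at all frequencies of a fixed window. The cost is polynomial in the length $L$, in the number of levels up to just above the window, and in the inverses of the error, the broadening and the lowest excitation energy. The algorithm also finds all low-lying eigenstates. When there are polynomially many, this reduces the best previous cost, $L^{O(\log L)}$, to a polynomial. Using estimates from the recent proof of the Haldane gap, we show that the spectrum of the spin-1 Heisenberg ring in any fixed window can be computed in polynomial time at inverse polynomial resolution.

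## I. Introduction

The density matrix renormalization group (DMRG) [1] describes the ground state $|0\rangle$ of a chain in a small optimized basis. Dynamical properties ask more of that basis. The Green's function

$$
G(z)=\langle 0|A^\dagger|x(z)\rangle,\qquad |x(z)\rangle=\frac{1}{z+E_0-H}\,A|0\rangle,\qquad z=\omega+i\eta, \tag{1}
$$

depends on the correction vector $|x(z)\rangle$ [2], which resolves excited states on the scale of the broadening $\eta$.

Hallberg optimized the basis for Lanczos vectors [3]. Kühner and White obtained better spectra by targeting correction vectors and joining the results from different frequencies [4]. Later methods use a variational principle [5], real time evolution [6], Chebyshev expansions [7], Krylov spaces [8] or complex times [9]. Their accuracy is judged by numerical convergence.

Rigorous results are of two kinds. The first concerns time evolution [10–12]. The sharpest result gives a matrix product operator (MPO) for $e^{-iHt}$ with error $\epsilon$ and bond dimension $\exp[\tilde O(t+\sqrt{\log(L/\epsilon)})]$ [12]. A resolution $\eta$ requires $t\gtrsim1/\eta$, so this bound is exponential in $1/\eta$.

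The second kind concerns eigenstates. Ground states below a constant gap can be found in polynomial time [13,14], but a spectral function involves bands of closely spaced levels. For a fixed energy window containing polynomially many levels, Arad, Landau, Vazirani and Vidick gave an algorithm of cost $L^{O(\log L)}$ [14]. To our knowledge this has remained the best bound.

In this paper we obtain a polynomial cost for both the eigenstates and the Green's function. Let

$$
H=\sum_{n=1}^{L-1}h_n,\qquad \|h_n\|\le1,
$$

where $h_n$ is Hermitian and acts on sites $n$ and $n+1$, each of dimension $d$. Let $N(E)$ count the eigenvalues in $[E_0,E_0+E]$ with multiplicity. We fix a frequency $\Omega\ge0$ and a margin $0<\mu\le1$, and suppose that a bound

$$
r\ge N(\Omega+\mu)
$$

is given. Constants $C$ and the degrees of all polynomials depend only on $d,\Omega,\mu$. For $0<\epsilon,\eta<1$ we prove two results.

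**(A) Low-lying states.** There is a randomized algorithm of cost polynomial in $r$, $L$ and $1/\epsilon$ which, with probability at least $1-\epsilon$, returns at most $r$ matrix product states (MPS) whose span comes within $\epsilon$ of every normalized superposition of eigenstates with energies up to $E_0+\Omega$.

**(B) Green's function.** Let the ground state be unique, with a known lower bound $0<\gamma\le1$ on the first excitation energy. This bound may vanish as $L$ grows. Let $A$ be a sum of on-site operators, scaled so that $\|A\|\le1$. There is a randomized algorithm of cost polynomial in $r,L,1/\epsilon,1/\eta,1/\gamma$ that returns a sum of poles $\tilde G$ with nonnegative weights. With probability at least $1-\epsilon$,

$$
|\tilde G(z)-G(z)|\le\epsilon\quad\text{for all }z\text{ with }\operatorname{Re}z\le\Omega,\ \operatorname{Im}z\ge\eta. \tag{2}
$$

For any such $z$ it also gives an MPS within $\epsilon$ of $|x(z)\rangle$, with polynomial bond dimension and cost.

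Cost means the number of arithmetic operations. We treat Gaussian sampling and dense linear algebra as exact, the latter at a cost polynomial in the matrix size.

Joining blocks along a tree, sampling at random and filtering the energy are ideas from Ref. [14]. There the filter repairs the accuracy lost in sampling, which without a gap uses up part of the energy margin in every round. We instead use the random vectors as an unbiased estimate of the identity. The estimate is accurate on all $r$ levels, including those on the edge of the filter, so one fixed filter serves in every round. Our bases are also nested, so no bond trimming is needed between rounds.

Section II constructs the filter. Section III presents the renormalization method and proves (A), and Section IV proves (B). Sections V and VI treat the two Heisenberg chains studied in Ref. [4], and Section VII gives conclusions.

## II. Construction of filter operators

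We build the filter from imaginary time steps

$$
X=e^{-\tau(H-E_*)}.
$$

The error bounds in this section assume $E_*\le E_0$, so that $\|X\|\le1$. The bounds on bond dimension and cost hold for any $E_*$. The Schmidt rank of an operator at a cut is the least number of tensor products that sum to it.

The ingredients are known: commutator bounds [15], block decompositions [10,11], inclusion–exclusion over high orders [16], and the use of Chebyshev polynomials together with the least crossed of several cuts [17]. Reference [12] has a real time counterpart of Eq. (4). We give a full derivation because a stray logarithm in the exponent of the cost would spoil the result.

Take integers $s\ge1$ and $1\le k\le M$ with $L2^{k+2-M}\le1$, and let $0<\tau\le1/(24s)$. Divide the chain into blocks with lengths between $b=2M+s+1$ and $2b$. A chain shorter than $2b$ is one block and is treated exactly. With $L\,d^{O(M+s)}$ operations we will construct an MPO $Y_k$ on these blocks such that

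$$
\|Y_k-X^k\|\le L\,2^{k+2-M}, \tag{3}
$$

with bond dimension between blocks at most

$$
D_0=[d^2(M+1)]^{s+1}(6sd)^{3M/s}. \tag{4}
$$

*One time step.* Let $n_i$ be the last site of block $i$. At each block boundary we call the bonds $n_i,\dots,n_i+s-1$ a seam, and write $V_i$ for the sum of their terms. Then $H_0=H-\sum_iV_i$ does not couple different blocks.

The sites $n_i-M,\dots,n_i+s+M$ form the neighborhood of seam $i$. These neighborhoods are disjoint. Let $H_i$ be the part of $H_0$ inside neighborhood $i$, and define

$$
U_i(t)=e^{-t(H_i+V_i)}e^{tH_i},\quad
\hat V_i(t)=e^{-tH_i}V_ie^{tH_i},\quad
V_i(t)=e^{-tH_0}V_ie^{tH_0}.
$$

A nonzero $j$-fold nested commutator of bond terms covers at most $j+1$ consecutive bonds, so it overlaps at most $j+3$ bond terms. The $j$-fold commutator of $h_n$ with $H_0$ or $H_i$ therefore has norm at most $\prod_{p<j}2(p+3)\le6^jj!$. The Taylor series of $V_i(t)$ and $\hat V_i(t)$ agree through order $M$. Since $U_i'=-U_i\hat V_i$, for complex $|t|\le1/12$ we obtain

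$$
\|\hat V_i(t)\|\le2s,\qquad
\|V_i(t)-\hat V_i(t)\|\le2s\,2^{-M},\qquad
\|U_i(t)^{\pm1}\|\le e^{2s|t|}. \tag{5}
$$

Put $U=\prod_iU_i$ and $R(t)=U(t)e^{-tH_0}e^{tH}$. Then

$$
R'=\sum_iU\,[V_i(t)-\hat V_i(t)]\,U^{-1}R,\qquad R(0)=1.
$$

Each bracket acts on two blocks, which meet at most three neighborhoods. For $0\le t\le\tau$, conjugation by $U$ thus increases its norm by a factor of at most $e^{1/2}<2$. With $\alpha=L2^{-M}$ it follows that $\|R(\tau)-1\|\le e^{\alpha/6}-1\le\alpha$. The operator $W=U(\tau)e^{-\tau(H_0-E_*)}=R(\tau)X$ therefore satisfies

$$
\|W\|\le1+\alpha,\qquad \|W^k-X^k\|\le(1+\alpha)^k-1. \tag{6}
$$

*Many time steps.* Introduce one variable for each seam,

$$
W(\mathbf w)=\prod_iU_i(w_i\tau)\;e^{-\tau(H_0-E_*)}.
$$

To define $Y_k$, expand $W(\mathbf w)^k$, discard every monomial in which some $w_i$ has degree above $M$, and set all $w_i=1$. The cutoff thus applies to the total order in all $k$ steps.

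Let $J$ be a set of seams, with $|w_i|\le2$ for $i\in J$ and $w_i=1$ otherwise. Then $W(\mathbf w)=\prod_{i\in J}[U_i(w_i\tau)U_i(\tau)^{-1}]\,W$, and by Eq. (5) its norm is at most $e^{|J|/4}(1+\alpha)$. By Cauchy's estimate, the part of $W(\mathbf w)^k$ with degree above $M$ in every $w_i$, $i\in J$, evaluated at $w_i=1$, has norm at most

$$
(2^{-M}e^{k/4})^{|J|}(1+\alpha)^k.
$$

By inclusion–exclusion, $Y_k-W^k$ is a signed sum of these parts over nonempty $J$. Adding Eq. (6) gives

$$
\|Y_k-X^k\|\le(1+2^{-M}e^{k/4})^L(1+\alpha)^k-1
\le e^{2^{k+1}\alpha}-1\le2^{k+2}\alpha,
$$

which is Eq. (3).

*Schmidt rank.* Fix seam $i$ and replace each of its terms $h_n$ in $U_i$ by $y_nh_n$. Split $Y_k$ according to the degrees $j_n$ in these $s$ new variables. Every $y_n$ comes with a factor $w_i$, so $\sum_nj_n\le M$. There are at most $(M+1)^s$ parts, and each has a bond $n$ with $j=j_n\le M/s$.

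Consider one part and cut the chain at that bond. All factors of $W(\mathbf w)^k$ are tensor products across the cut, except the $k$ factors

$$
\exp[-w_i\tau(H^-+y_nh_n+H^+)],
$$

where $H^-$ acts on the left and $H^+$ on the right. Write $h_n=\sum_{c=1}^{d^2}B_c\otimes B'_c$. The order zero in $y_n$ of such a factor is again a tensor product. Its order $l\ge1$ is a sum of terms

$$
w_i^{p_0+\dots+p_l}(H^-)^{p_0}B_{c_1}(H^-)^{p_1}\cdots B_{c_l}(H^-)^{p_l}\ \otimes\ (\text{right operator}),
$$

one for each choice of the labels $c$ and the exponents $p$.

In the product of all $k$ steps there are at most $\binom{M+j}{j}$ ways to distribute the $j$ insertions, and $d^{2j}$ choices of labels. There are at most $2j$ exponents, and only lists with sum at most $M$ survive the cutoff. The number of tensor products is therefore at most

$$
d^{2j}\binom{M+j}{j}\binom{M+2j}{2j}\le(6sd)^{3M/s}.
$$

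Here we used $\binom{M+j}{j}\le[e(1+M/j)]^j$, whose right side increases with $j$.

Both factors of each product are still power series. Every remaining variable except $w_i$ occurs on one side only, so truncating it or extracting a coefficient preserves the product form. Truncating $w_i$ gives at most $M+1$ products, one for each degree on the left. Moving the cut to the block boundary costs a factor of at most $d^{2s}$. Summing over the parts shows that the Schmidt rank of $Y_k$ there is at most $D_0$.

*Computation.* The coefficient of $w_i^p$ in $U_i(w_i\tau)$ involves commutators of order below $p$. It acts on at most $p$ sites to the left of the boundary, so its Schmidt rank is at most $d^{2p}$. As the MPO index we take the orders and Schmidt labels of all $k$ steps. This index has at most $\binom{M+k}{k}d^{2M}\le(2d)^{2M}$ values, and each block entry is a product of at most $3k$ matrices of size at most $d^{2b}$.

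Two sweeps of singular value decompositions, dropping only zero singular values, then reduce each bond dimension to the Schmidt rank. This proves Eq. (4) and the cost bound.

*The filter.* Put $\Omega_1=\Omega+3\mu/4$ and $\Omega_2=\Omega+\mu$. Let $P_1$ and $P_2$ project onto the energies up to $E_*+\Omega_1$ and $E_*+\Omega_2$. Take $s\ge\Omega_2$ and $\tau=1/(24s)$, and define $\theta\in[0,\pi)$ by

$$
e^{-\tau(E-E_*)}=\tfrac12(1+\cos\theta).
$$

For $E-E_*\le\Omega_2$ we have $d\theta/dE=\tau(e^{\tau(E-E_*)}-1)^{-1/2}\ge(48s\Omega_2)^{-1/2}$. The angles $\theta_1,\theta_2$ of the two thresholds therefore obey

$$
g=\tfrac12(\theta_2-\theta_1)\ge\frac{\mu}{56\sqrt{s\Omega_2}}.
$$

Let $\delta=e^{-\lambda}\le1/L$ with $\lambda\ge1$. Convolve the $2\pi$-periodic indicator function of $|\theta|\le(\theta_1+\theta_2)/2$ with a Gaussian of variance $\sigma^2=g^2/(2\lambda)$. The result lies in $[0,1]$. It is within $\delta$ of 1 on $[0,\theta_1]$, and within $\delta$ of 0 on $[\theta_2,\pi]$.

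Its $k$th cosine coefficient, $k\ge1$, has modulus at most $e^{-\sigma^2k^2/2}/k$. Cutting the series at

$$
\ell=\lceil2\lambda/g\rceil,\qquad \lambda\le\ell\le113\,\lambda\sqrt{s\Omega_2}/\mu, \tag{7}
$$

adds an error of at most $e^{-\sigma^2\ell^2/2}/(\sigma\ell)^2\le\delta$.

Replacing $\cos k\theta$ by the Chebyshev polynomial $T_k(2X-1)$ gives a polynomial $F(X)=\sum_{k\le\ell}F_kX^k$. The moduli of the coefficients of $T_k(2X-1)$ sum to $T_k(3)\le6^k$, so $\sum_k|F_k|\le8^\ell$. We set

$$
K=\sum_{k=0}^{\ell}F_kY_k,\qquad Y_0=1,\qquad M=9\ell.
$$

Equation (3) gives $\|K-F(X)\|\le L2^{2-5\ell}\le\delta$. The bond dimension $D\le(\ell+1)D_0$ satisfies

$$
\ln D\le(s+2)\ln[d^2(9\ell+1)]+\frac{27\ell}{s}\ln(6sd).
$$

By Eq. (7), $\ell/\lambda$ grows at most as $\sqrt s$. We can therefore fix a constant $s$ for which the second term is at most $\lambda/8$. The first term is then $O(\ln\lambda)$, and is also below $\lambda/8$ once $\lambda$ exceeds a constant.

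Finally write $\delta=\kappa^{-4}$. For every integer $\kappa\ge\max(L,C)$ we have obtained, at cost $\kappa^{O(1)}$, an MPO $K$ on blocks of $O(\ln\kappa)$ sites with

$$
D\le\kappa,\qquad \|K\|\le2,\qquad
\|(K-1)P_1\|\le3\kappa^{-4},\qquad
\|K(1-P_2)\|\le3\kappa^{-4}. \tag{8}
$$

## III. Random vector method

Suppose first that $E_0-\mu/4\le E_*\le E_0$. Then $P_2$ has rank at most $r$. Also $P_1\ge\Pi$, where $\Pi$ projects onto the energies up to $E_0+\Omega+\mu/2$.

*The procedure.* Consider an interval of blocks and an $m$-dimensional space $\mathcal S$ of states on it. Cutting the MPO at the ends of the interval gives

$$
K=\sum_{c=1}^{\kappa^2}K_c\otimes K'_c,
$$

with $K_c$ acting on the interval. To truncate $\mathcal S$, draw

$$
\nu=\max(\kappa^2,\lceil m/\kappa^6\rceil)
$$

independent complex Gaussian vectors $|\xi_j\rangle\in\mathcal S$ with unit covariance, and keep

$$
\mathcal S'=\operatorname{span}\{P_{\mathcal S}K_c|\xi_j\rangle\}\subseteq\mathcal S. \tag{9}
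$$

Its dimension is at most $\kappa^2\nu$. This is at most $\kappa^4$ if $m\le\kappa^8$, and at most $m/\kappa^3$ otherwise.

We start from the full Hilbert space of each block, which has dimension $\kappa^{O(1)}$. A constant number of truncations reduces it to at most $\kappa^4$. We then join neighboring intervals in pairs, take the tensor product of their spaces, and truncate once. An unpaired interval waits for the next round. After at most $\lceil\log_2L\rceil$ rounds we have a space on the whole chain.

As in DMRG, operators are stored in the current basis. For joined intervals the projected MPO entries are

$$
\sum_{c''}(P_{\mathcal S_1}K^{(1)}_{cc''}P_{\mathcal S_1})\otimes(P_{\mathcal S_2}K^{(2)}_{c''c'}P_{\mathcal S_2}).
$$

This formula is exact, and after a truncation we restrict the entries to $\mathcal S'$. The total cost is $\kappa^{O(1)}$.

*Error of one truncation.* Fix a normalized $|\psi\rangle$ in the range of $P_1$. Extend $P_{\mathcal S}$ by the identity outside the interval, and define the root mean square error

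$$
\Delta(\mathcal S)=\big(\mathbb E\,\|(1-P_{\mathcal S})\psi\|^2\big)^{1/2}.
$$

For a given $\mathcal S$, put $\phi=P_{\mathcal S}\psi$ and $\Gamma=\nu^{-1}\sum_j|\xi_j\rangle\langle\xi_j|$. Wick's theorem gives, for any operator $T$ on $\mathcal S$,

$$
\mathbb E\,|\operatorname{Tr}(\Gamma-1)T|^2=\frac{\operatorname{Tr}TT^\dagger}{\nu},\qquad
\mathbb E\,(\Gamma-1)^2=\frac m\nu\,1.
$$

For a normalized state $\psi'$ of the whole chain, $\langle\psi'|\Gamma\phi-\phi\rangle=\operatorname{Tr}(\Gamma-1)T$, where $T$ is the partial trace of $|\phi\rangle\langle\psi'|P_{\mathcal S}$ over the outside. Its trace norm is at most 1, so $\operatorname{Tr}TT^\dagger\le1$. Summing over a basis of the range of $P_2$ gives the first of the two bounds

$$
\mathbb E\,\|P_2(\Gamma\phi-\phi)\|^2\le\frac r\nu\le\frac r{\kappa^2},\qquad
\mathbb E\,\|\Gamma\phi-\phi\|^2\le\frac m\nu\le\kappa^6. \tag{10}
$$

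The sampling noise can be large, but very little of it lies at low energy. The filter removes the rest: by Eqs. (8) and (10), the root mean square norm of $K(\Gamma\phi-\phi)$ is at most $(2\sqrt r+3)/\kappa$.

By Eq. (9), the vector $P_{\mathcal S}K\Gamma\phi$ lies in the range of $P_{\mathcal S'}$. Its difference from $\psi$ is

$$
\psi-P_{\mathcal S}K\Gamma\phi
=(1-P_{\mathcal S})\psi+P_{\mathcal S}(1-K)\psi
+P_{\mathcal S}K(\psi-\phi)+P_{\mathcal S}K(\phi-\Gamma\phi).
$$

We bound the four terms in turn and average also over $\mathcal S$:

$$
\Delta(\mathcal S')\le\Delta(\mathcal S)+3\kappa^{-4}+2\Delta(\mathcal S)+\frac{2\sqrt r+3}{\kappa}
\le3\Delta(\mathcal S)+\frac{6\sqrt r}{\kappa}. \tag{11}
$$

No level spacing enters, and the same $\psi$ appears on both sides. The energy window therefore does not shrink from round to round.

*Total error.* A tensor product obeys $\Delta(\mathcal S_1\otimes\mathcal S_2)\le\Delta(\mathcal S_1)+\Delta(\mathcal S_2)$. The truncated blocks start with $\Delta\le C\sqrt r/\kappa$, and each round replaces the largest error $\Delta$ by at most $6\Delta+6\sqrt r/\kappa$. Since $6^{\lceil\log_2L\rceil}\le6L^3$, the final space $\mathcal V$ has $\Delta(\mathcal V)\le CL^3\sqrt r/\kappa$.

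Summing over a basis of the range of $\Pi$ gives $\mathbb E\|(1-P_{\mathcal V})\Pi\|^2\le C^2L^6r^2/\kappa^2$. For $0<\zeta\le1/2$ choose $\kappa=\lceil CL^3r/\zeta^2\rceil$. By Markov's inequality, with probability at least $1-\zeta$,

$$
\|(1-P_{\mathcal V})\Pi\|\le\zeta. \tag{12}
$$

We need not know $E_0$. We run the procedure for all $E_*$ on a grid of spacing $\mu/4$ covering $[-L,L]$, and let $\mathcal V$ be the sum of the resulting spaces. One run has a suitable $E_*$, and adding vectors cannot spoil Eq. (12). From now on we assume that Eq. (12) holds.

The space $\mathcal V$ is spanned by tensor network states on a common tree. The recursion used for $K$ evaluates, at polynomial cost, the matrix elements between them of any MPO with polynomial bond dimension. In particular, we can diagonalize $H$ in $\mathcal V$.

*Eigenstates.* Call the eigenvectors in $\mathcal V$ Ritz vectors, with energies $\tilde E$. Since $\|H-E_0\|\le2L$, the trial state $P_{\mathcal V}|0\rangle$ gives

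$$
0\le\tilde E_0-E_0\le4L\zeta^2. \tag{13}
$$

Take $\zeta$ small enough that this is at most $\mu/8$, and keep the Ritz vectors with $\tilde E\le\tilde E_0+\Omega+\mu/8$. By the min–max principle there are at most $r$ of them.

An eigenstate $\psi$ with $E\le E_0+\Omega$ satisfies $\|P_{\mathcal V}(H-E)P_{\mathcal V}\psi\|\le2L\zeta$. Its component on the discarded Ritz vectors therefore has norm at most $16L\zeta/\mu$.

Conversely, let $v$ be a kept Ritz vector and put $v_\perp=v-\Pi v$. Then $v_\perp$ is within $\zeta$ of $\mathcal V$, while $(H-\tilde E)v$ is orthogonal to $\mathcal V$. Hence

$$
\frac\mu4\|v_\perp\|^2\le\langle v_\perp|H-\tilde E|v\rangle\le2L\zeta. \tag{14}
$$

*Conversion to MPS.* The error analysis also applies to the blocks on the left of any boundary. It shows that every normalized vector in the range of $\Pi$ is within $\zeta$ of a vector with Schmidt rank at most $\kappa^4$ at that boundary. For a cut inside a block, the rank is at most $\chi=\kappa^4d^{2b}=\kappa^{O(1)}$.

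We use the following standard fact [18]. If a vector is within $\epsilon'$ of Schmidt rank $\chi$ at each bond, then one sweep that keeps the $\chi$ dominant density matrix eigenvectors gives an MPS within $\sqrt L\,\epsilon'$ of it. The density matrix elements in this sweep are expectation values of MPOs with bond dimension $\chi^2$, so we can compute them.

By Eq. (14), this applies to the kept Ritz vectors with $\epsilon'=\zeta+\sqrt{8L\zeta/\mu}$. Passing from single vectors to superpositions costs a factor of at most $\sqrt r$. The choice $\zeta=(\epsilon/rL)^C$ completes the proof of (A).

## IV. Correction vectors

The space $\mathcal V$ does not suffice for Eq. (1), because $A|0\rangle$ has weight above the window. We add target states that represent this part for all frequencies at once.

Let $|\tilde0\rangle$ be the lowest Ritz vector. By Eq. (13), for a suitable phase,

$$
\big\||\tilde0\rangle-|0\rangle\big\|\le\zeta\sqrt{8L/\gamma}. \tag{15}
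$$

Put $a=A|\tilde0\rangle$, $H'=H-E_0$ and $x=(z-H')^{-1}a$, with $z$ as in Eq. (2). For every $\beta>0$,

$$
x=-\int_0^\beta dt\;e^{tz}e^{-tH'}a+\frac{e^{\beta(z-H')}}{z-H'}\,a. \tag{16}
$$

The vectors $e^{-tH'}a$ do not depend on $z$, and the last term is concentrated at low energy.

*Target states.* Take the times $t_j=j\zeta\le\beta$. For $j\ge1$ apply Eq. (3) with

$$
s=1,\qquad k=\lceil24\beta\rceil,\qquad \tau=t_j/k,\qquad M=k+2+\lceil\log_2(L/\zeta)\rceil
$$

and $E_*=E_0$. This gives vectors $a_j$ within $\zeta$ of $e^{-t_jH'}a$. We also set $a_0=a$. The unknown $E_0$ enters only as a scalar factor, so we can compute the space

$$
\mathcal U=\mathcal V+\operatorname{span}\{a_j\}.
$$

Splitting blocks into sites turns each of these operators into an ordinary MPO with bond dimension $d^{O(M)}$, and $A$ is an MPO with bond dimension 2. All overlaps and matrix elements of $H$ in $\mathcal U$ therefore cost a polynomial in $r,L,1/\zeta$ and $e^\beta$.

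Let $H_{\mathcal U}$ be the projected Hamiltonian. One diagonalization gives

$$
\tilde x(z)=(z+\tilde E_0-H_{\mathcal U})^{-1}a,\qquad \tilde G(z)=\langle a|\tilde x(z)\rangle
$$

for every $z$. The function $\tilde G$ is a sum of poles with nonnegative weights.

*Error.* Each vector $e^{-tH'}a$ with $t\le\beta$ is within $3L\zeta$ of some $a_j$. The integral in Eq. (16) is thus within $3L\zeta\beta e^{\beta\Omega}$ of $\mathcal U$.

We split the last term of Eq. (16) with $\Pi$. Its low-energy part has norm at most $e^{\beta\Omega}/\eta$, and Eq. (12) applies to it. Its high-energy part has norm at most $(2/\mu)e^{-\beta\mu/2}$. Altogether,

$$
\|(1-P_{\mathcal U})x\|\le\rho\equiv
\zeta e^{\beta\Omega}\Big(3L\beta+\frac1\eta\Big)+\frac2\mu e^{-\beta\mu/2}. \tag{17}
$$

Projecting $(z-H')x=a$ onto $\mathcal U$ gives

$$
(z+E_0-H_{\mathcal U})P_{\mathcal U}x=a+P_{\mathcal U}H'(1-P_{\mathcal U})x.
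$$

The inverse of the operator on the left has norm at most $1/\eta$, so $(z+E_0-H_{\mathcal U})^{-1}a$ is within $(1+2L/\eta)\rho$ of $x$. Equations (13) and (15) bound the effects of using $\tilde E_0$ and $|\tilde0\rangle$. We obtain

$$
\|\tilde x(z)-x(z)\|\le\Big(1+\frac{2L}\eta\Big)\rho
+\frac{4L\zeta^2}{\eta^2}+\frac\zeta\eta\sqrt{\frac{8L}\gamma}. \tag{18}
$$

By Eq. (15) again, $|\tilde G(z)-G(z)|$ is at most twice the right side.

We choose first $\beta=(2/\mu)\ln(CL^2/\epsilon\eta)$, and then $\zeta=(\epsilon\eta\gamma/L)^{C'}$ with a large enough constant $C'$. The right side of Eq. (18) is then below $\epsilon/(4\sqrt L)$, and $e^\beta$ and $1/\zeta$ are polynomial. This proves Eq. (2), simultaneously for all $z$.

*Conversion to MPS.* Fix a bond and write Eq. (16) for the exact vector $A|0\rangle$. Replace the evolution operators by their MPOs and drop the high-energy remainder. Then replace $|0\rangle$ and the low-energy remainder by their rank $\chi$ approximations from Sec. III. The result has polynomial Schmidt rank and lies within $\rho+2\zeta\beta e^{\beta\Omega}\le2\rho$ of $x(z)$.

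Thus $\tilde x(z)$ is within $3\epsilon/(4\sqrt L)$ of polynomial Schmidt rank at every bond. The sweep of Sec. III turns it into an MPS within $\epsilon$ of $x(z)$, which completes the proof of (B).

## V. The spin 1 Heisenberg model

To apply these results to a model we have to count its levels. Consider the ring $H=\sum_n\vec S_n\cdot\vec S_{n+1}$ with spin 1 and even length, and let $Z_L(\beta)=\operatorname{Tr}e^{-\beta H}$.

We use three statements from the recent proof of the Haldane gap [19]. That proof is a computer-assisted preprint, and only this section depends on it.

1. For each $\beta>0$ there are real numbers $\lambda_i(\beta)$ with $Z_L(\beta)=\sum_i|\lambda_i(\beta)|^L$ for all even $L\ge4$.
2. For $j\ge0$ let $L_j=2304\cdot2^j$, $\beta_j=784\cdot2^j$ and $u_j=20^{-2^j}/5$. Then
$$
Z_{2L_j}(\beta_j)\ge(1-u_j)Z_{L_j}(\beta_j)^2,\qquad
Z_{2L_j}(2\beta_j)\ge(1-u_j)Z_{2L_j}(\beta_j)^2. \tag{19}
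$$
3. For even $L\ge2304$ the ground state is unique and the gap exceeds $\gamma_*=(\ln20)/784$.

Reference [19] applies Eq. (19) to lengths between $L_j$ and $2L_j$. We extend that argument to exponentially longer rings.

Let $\Lambda=\max_i|\lambda_i(2\beta_j)|$. Statement 1 gives $Z_{4L_j}(2\beta_j)\le\Lambda^{2L_j}Z_{2L_j}(2\beta_j)$. Using the first inequality of Eq. (19) at $j+1$, and then both inequalities at $j$, we find

$$
\Lambda^{2L_j}\ge(1-u_j)Z_{2L_j}(2\beta_j)\ge(1-u_j)^4Z_{L_j}(\beta_j)^4.
$$

For even $L\ge L_j$, statement 1 also gives $Z_L(\beta_j)\le Z_{L_j}(\beta_j)^{L/L_j}$. Hence

$$
e^{-\beta_jE_0}Z_L(\beta_j)\ge Z_L(2\beta_j)\ge\Lambda^L
\ge\Big(1-\frac{2Lu_j}{L_j}\Big)Z_L(\beta_j)^2.
$$

Let $L\ge20000$ and choose the least $j$ with $20^{2^j}\ge L$. Then $\beta_j\le2\ln L/\gamma_*$ and $L_j\le4608\log_{20}L\le L$, and the bracket is at least $1/2$. Since $N(E)\le e^{\beta_j(E_0+E)}Z_L(\beta_j)$, we obtain

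$$
N(E)\le2L^{2E/\gamma_*}. \tag{20}
$$

Folding the ring gives an open chain with $d=9$ and bond terms of norm at most 6. After rescaling the energy, (A) and (B) apply with polynomial $r$ and constant $\gamma$. In any fixed frequency window, the broadened dynamical structure factor of the spin-1 ring can therefore be computed at a cost polynomial in $L$, $1/\epsilon$ and $1/\eta$. The window may include the multimagnon continua as well as the single magnon line.

Opening the ring and attaching spin-1/2 ends, as in Ref. [4], quadruples the number of levels and shifts each by a bounded amount. The count stays polynomial, so (A) has polynomial cost for that chain too. The same holds for (B) provided its gap is at least an inverse polynomial.

## VI. The spin-1/2 Heisenberg model

For a gapless chain the number of levels grows faster. It can be bounded by the free energy per site $f(\beta)$ and the ground state energy per site $e_0$ of the infinite chain.

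Cut a long translation invariant chain into pieces of length $L$. This changes the Hamiltonian by at most 1 in norm per piece. The open chain of length $L$ therefore has $\ln Z_L(\beta)\le\beta[1-Lf(\beta)]$ and $E_0\le Le_0+1$. It follows that

$$
\ln N(E)\le\beta\big[E+2+L\,(e_0-f(\beta))\big]. \tag{21}
$$

An activated law $e_0-f\le Ce^{-c\beta}$ gives a polynomial $N(E)$ when $\beta=(\ln L)/c$. Every translation invariant chain with such a free energy thus has polynomial $r$.

For the spin-1/2 antiferromagnet, conformal field theory and the Bethe ansatz give $e_0-f\le c/\beta^2$ at low temperature [20]. We take this as an assumption. The choice $\beta=\sqrt L$ then yields

$$
\ln N(E)\le(E+2+c)\sqrt L,
$$

and the cost in (B) is $e^{O(\sqrt L)}$ times a polynomial in $1/\epsilon$, $1/\eta$ and $1/\gamma$. The gap is expected to be of order $1/L$. At resolution $\eta\sim1/L$ the cost is then subexponential, whereas exact diagonalization and the time evolution bounds are exponential in $L$. A window with $\Omega>\pi$ covers the whole excitation band examined in Ref. [4].

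## VII. Conclusions

We have shown that the low-lying states of a quantum chain, and its Green's function in a fixed frequency window, can be computed at a cost polynomial in the number of levels up to just above that window. One basis represents all the correction vectors, so the spectrum need not be assembled from separate runs. Under the level count hypothesis of Ref. [14], the cost falls from quasipolynomial to polynomial. The estimates of Ref. [19] imply this hypothesis for the spin-1 Heisenberg chain.

The results are asymptotic. The exponents are large, rounding errors have not been analyzed, and we make no claim of practical speed or of convergence for ordinary DMRG sweeps.

The level count is also a real restriction, which a gap alone does not remove. Take a classical chain with states 0, 1, 2, and charge one unit for each bond between a zero and a nonzero state and one unit for a nonzero first site. It has a unique ground state and gap 1, but $N(1)\ge2^L$. Our bounds leave open whether critical chains such as the spin-1/2 antiferromagnet admit a polynomial algorithm.
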